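\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}

\def\g{\boldsymbol}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\dd{\,\mathrm d}
\DeclareMathOperator{\per}{per}

\title{Hidden Markov Structure and Full Likelihoods\\ for Max-Stable Graphical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The density of a $d$-dimensional max-stable distribution is a sum over all partitions of $d$ points, and this has confined likelihood inference for block maxima to small $d$. Extremal graphical models offer no obvious remedy, because the conditional independences of the exponent measure are lost when maxima are taken. We show that they can be restored at a logarithmic price. On a tree of bounded degree whose log-extremal functions have uniformly bounded densities, the max-stable distribution is within $\varepsilon$ in total variation of the marginal of an ordinary Markov field in which every node carries $O\{\log(d/\varepsilon)\}$ additional bits. Analogous results hold for block graphs and for H\"usler--Reiss models with bounded parameters on all decomposable graphs of bounded degree. The construction gives a randomized algorithm, polynomial in $d$ and $1/\varepsilon$, that evaluates the full likelihood with $L^1$ error $\varepsilon$ and simulates from conditional distributions. The proof rests on a spectral gap that is forced by the homogeneity of the exponent measure. We also show that the error has to be measured on average: at arbitrary data points, approximating the likelihood is NP-hard already on trees of degree three.
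\end{abstract}

\section{Introduction}

Annual maxima of river discharges, rainfall or temperatures at $d$ locations are naturally described by a max-stable random vector $\g Z$. Fitting such a model efficiently, comparing it with its competitors and predicting unobserved components all require the joint density of $\g Z$. This density has one term for every way of grouping the $d$ maxima by the events that caused them. Direct evaluation ceases to be feasible at about a dozen locations \citep{cas16}, and the usual recursion over subsets still takes exponential time.

For threshold exceedances, the corresponding difficulty was greatly reduced by the extremal graphical models of \cite{eh20}, in which the density of the exponent measure factorizes on a graph. The theory has since been extended to general measures \citep{eis25}, and there are methods for estimation and structure learning on arbitrary graphs \citep{hes25,elv21}. These factorizations do not pass to $\g Z$. For a max-stable vector with positive continuous density, conditional independence implies independence \citep{ps16}, and this has been read as evidence that the cost of its likelihood is intrinsic \citep{hsz22}. \citet[Section 7]{eh20} suggest that sparsity of the extremal graph should nevertheless help with inference for $\g Z$, and they leave the matter open.

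We settle this question for a large class of graphs of bounded degree. Our first result is probabilistic. Up to an error $\varepsilon$ in total variation, $\g Z$ becomes a classical graphical model once a discrete label with polynomially many values is attached to each node, or to each small group of nodes. Our second result turns this into an algorithm. In time polynomial in $d$ and $1/\varepsilon$ it returns a random approximation $\widehat f$ of the density $f$ of $\g Z$ with
\begin{align}\label{intro}
 \E\widehat f(\g z)\le f(\g z),\qquad \int \E|\widehat f(\g z)-f(\g z)|\dd\g z\le\varepsilon .
\end{align}
It also handles missing components and conditional simulation. On a tree, the only assumption besides the bound on the degree is that the logarithms of the extremal functions on the edges have uniformly bounded densities. No parametric form or weak dependence is needed. The guarantee \eqref{intro} suffices for maximum likelihood and Bayesian inference, and it cannot be replaced by a relative error bound at every $\g z$ unless $\mathrm{NP}=\mathrm{RP}$.

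The idea is to regard $\g Z$ as a hidden Markov model. The hidden state at a node is the cloud of all large values that the underlying Poisson events take there. A cloud has polynomially many continuous coordinates, so that discretizing it would require exponentially many states. We prove, however, that two neighbouring clouds share only $O(\log d)$ units of information. Polynomially many randomly drawn clouds per node can therefore stand in for the whole state space.

There is much earlier work on the max-stable likelihood. Recursive formulas exist for logistic and nested logistic models \citep{shi95,vet20}, and \cite{ws11} solve the conditional simulation problem for max-linear models. For other models one uses composite or Vecchia likelihoods \citep{prs10,cas16,hsz22}, or samples the partition by Markov chain Monte Carlo \citep{der13,thi16,deo17,hus19}. We know of no published result that bounds the error of these methods for the full likelihood at polynomial cost.

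Several of our tools come from elsewhere. That extremal conditional independence is ordinary conditional independence for the projections of a Poisson process was shown by \cite{br26}; see also \cite{eit24}. The determinant in our information bound is the Poisson version of a formula from the broken sample problem \citep{bh05,jwx25}. Running the sum-product algorithm on independent samples is the idea of particle belief propagation and tensor Monte Carlo \citep{im09,ait19}, and we approximate permanents by the method of \cite{jsv04}. The new steps are the spectral gap, the truncation of the Poisson process that preserves the Markov property, and the resulting logarithmic information bound.

Section~\ref{sec:back} collects background. The hidden Markov structure is developed in Section~\ref{sec:hidden}. Section~\ref{sec:lik} contains the algorithm, its consequences for specific models and for inference, and the hardness result. Limitations are discussed in Section~\ref{sec:disc}, and all proofs are in the Appendix.

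\section{Background}\label{sec:back}

\subsection{Notation}

Let $V=\{1,\dots,d\}$ with $d\ge2$. We write $\g y_I$ for the subvector indexed by $I\subset V$, and inequalities between vectors hold componentwise. Identities between densities hold almost everywhere. The total variation distance is the largest difference of probabilities of an event. The letter $C$ in an exponent denotes an absolute constant.

If $g\ge0$ is homogeneous of order $-|I|$ on $(0,\infty)^I$ and $k\in I$, put
\[
 \langle g\rangle=\int_{y_k=1} g(\g y)\dd\g y_{I\setminus\{k\}} .
\]
Let $h$ be homogeneous of order one, and positive and finite where $g>0$. Substituting $\g y=t\g w$ with $w_k=1$ gives, for measurable $\varphi\ge0$,
\begin{align}\label{polar}
 \int g(\g y)\varphi\{h(\g y)\}\dd\g y=\langle g\rangle\int_0^\infty\varphi(u)\frac{\mathrm du}{u}.
\end{align}
Hence $\langle g\rangle$ does not depend on $k$. It is also unchanged when some, but not all, of the variables are integrated out.

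\subsection{Max-stable distributions}

Let $\Lambda$ be an exponent measure with a positive continuous density $\lambda$ on $(0,\infty)^d$ and no mass on the boundary. Thus $\lambda$ is homogeneous of order $-(d+1)$, and $\Lambda(y_k>u)=1/u$, or equivalently $\langle y_k\lambda\rangle=1$, for all $k$. The marginals are denoted by $\Lambda_I$ and $\lambda_I$. The ratio $\lambda/\lambda_I$ is a probability density in $\g y_{V\setminus I}$, and we write $\E(\cdot\mid\g y_I)$ for the corresponding expectation. The max-stable vector $\g Z$ is the componentwise maximum of a Poisson process with intensity $\Lambda$. We denote its density by $f$, and that of $\g Z_O$ by $f_O$.

We need the following description of Poisson maxima \citep{de13}. Let $\nu$ be a measure on $[0,\infty)^I\setminus\{\g0\}$ that is finite outside each neighbourhood of the origin and has a Lebesgue density on each face. Let $\g M$ be the maximum of a Poisson process with intensity $\nu$. For $\emptyset\ne B\subset O\subset I$ and $\g z\in(0,\infty)^O$, let $w^\nu_B(\g z)$ be the density of $\g y_B$ at $\g z_B$ under the restriction of $\nu$ to $\{\g y_{O\setminus B}<\g z_{O\setminus B}\}$. Then $\g M_O$ has on $(0,\infty)^O$ the density
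\begin{align}\label{bell}
 \exp\{-\nu(\g y_O\not\le\g z)\}\sum_{\pi}\prod_{B\in\pi}w^\nu_B(\g z),
\end{align}
where $\pi$ runs over the partitions of $O$. Given $\g M_O=\g z$, the process can be generated in three steps. Draw $\pi$ with probability proportional to its term in \eqref{bell}. For each $B\in\pi$ draw one point from $\nu$ conditioned on $\g y_B=\g z_B$ and $\g y_{O\setminus B}<\g z_{O\setminus B}$. Finally, add an independent Poisson process with intensity $\nu$ restricted to $\{\g y_O<\g z\}$.

\subsection{Extremal graphical models}

Suppose that the multivariate Pareto distribution associated with $\Lambda$ is an extremal graphical model on $\mathcal G=(V,E)$ in the sense of \cite{eh20}. A \emph{tree partition} of $\mathcal G$ is a partition of $V$ into bags $V_s$, indexed by the nodes of a tree $\mathcal T=(S,E_{\mathcal T})$ with $|S|\ge2$, such that each edge of $\mathcal G$ lies within a bag or joins two bags that are adjacent in $\mathcal T$. A tree is its own tree partition.

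We abbreviate $\g y_s=\g y_{V_s}$, $\lambda_s=\lambda_{V_s}$ and $\lambda_{st}=\lambda_{V_s\cup V_t}$. The graph with cliques $V_s\cup V_t$, $\{s,t\}\in E_{\mathcal T}$, is decomposable and contains $\mathcal G$. Theorem~1 of \cite{eh20} therefore gives
\begin{align}\label{factor}
 \lambda(\g y)=\prod_{s\in S}\lambda_s(\g y_s)\prod_{\{s,t\}\in E_{\mathcal T}}r_{st}(\g y_s,\g y_t),\qquad r_{st}=\frac{\lambda_{st}}{\lambda_s\lambda_t}.
\end{align}
In particular, given $\g y_s$, the coordinates in different branches of $\mathcal T$ at $s$ are independent. This is the only property of the graphical model that we use.

\section{Hidden Markov structure for maxima}\label{sec:hidden}

\subsection{A dependence coefficient and a spectral gap}

We must exclude that neighbouring bags are almost functions of each other. The following analogue of Pearson's mean square contingency does this.

\begin{definition}
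For disjoint non-empty $A,B\subset V$ let
\[
 \kappa(A,B)=\left\langle\frac{\lambda_{A\cup B}^2}{\lambda_A\lambda_B}\right\rangle .
\]
The model is \emph{of type} $(b,\Delta,\kappa)$, where $\kappa\ge1$, if it has a tree partition with bags of size at most $b$, with degrees in $\mathcal T$ at most $\Delta$, and with $\kappa(V_s,V_t)\le\kappa$ for all $\{s,t\}\in E_{\mathcal T}$.
\end{definition}

\begin{example}\label{ex:biv}
For two nodes $i,j$, let $U$ be the extremal function at $j$ relative to $i$. It has density $\lambda_{ij}(1,\cdot)$ and mean one. If $k$ is the density of $\log U$, then
\[
 \kappa(\{i\},\{j\})=\int k(x)^2e^x\dd x\le\sup_x k(x).
\]
For the H\"usler--Reiss distribution the coefficient equals $e^{-\Gamma_{ij}/4}/\sqrt{4\pi\Gamma_{ij}}$, and for the logistic distribution with parameter $\theta$ it is at most $1/\theta$. On a tree it is thus enough that these parameters stay away from zero.
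\end{example}

For a probability measure, the conditional expectation from one variable to another has norm one, because it fixes the constants. An exponent measure behaves differently.

\begin{proposition}\label{gap}
If $\kappa(A,B)\le\kappa$ with $\kappa\ge1$, then the operator $v\mapsto\E\{v(\g y_B)\mid\g y_A\}$ from $L^2(\Lambda_B)$ to $L^2(\Lambda_A)$ has norm at most $1-2^{-11}\kappa^{-2}$.
\end{proposition}

\subsection{Point clouds}

An event that is small in one bag may be large elsewhere. We measure its potential by
\[
 h_s(\g y_s)=\E(\|\g y\|_1\mid\g y_s)\ge\|\g y_s\|_1 .
\]
This function is homogeneous of order one and $\langle h_s\lambda_s\rangle=d$. By \eqref{polar},
\begin{align}\label{mass}
 \Lambda_s(h_s>u)=d/u,\qquad u>0 .
\end{align}
Fix a small $a>0$ and call $W_s=\{h_s>a\}$ the \emph{window} at $s$.

For $\g y\in(0,\infty)^d$, the set $\{s:\g y_s\in W_s\}$ splits into connected components of $\mathcal T$. For such a component $D$, the \emph{piece} $\g y^D$ agrees with $\g y$ on $V_D=\bigcup_{s\in D}V_s$ and vanishes elsewhere. Define the finite measure
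\[
 \widetilde\Lambda(\cdot)=\int\sum_{D}\g1\{\g y^D\in\cdot\}\,\Lambda(\mathrm d\g y).
\]
Take a Poisson process with intensity $\widetilde\Lambda$ and let $\widetilde{\g Z}$ be its maximum. In effect, an event that leaves the window and later returns is replaced by two independent events. The \emph{cloud} $\xi_s$ is the unlabelled set of non-zero projections of the points on the bag $V_s$. It is a Poisson process with intensity $\Lambda_s$ restricted to $W_s$, and we denote its law by $Q_s$. The maximum of $\xi_s$ is $\widetilde{\g Z}_s$.

\begin{proposition}\label{markov}
The clouds have the joint density $\prod_{\{s,t\}\in E_{\mathcal T}}p_{st}(\xi_s,\xi_t)$ with respect to $Q=\bigotimes_sQ_s$. Here $p_{st}$ is the density of $(\xi_s,\xi_t)$ with respect to $Q_s\otimes Q_t$, and
\begin{align}\label{match}
 p_{st}(\xi,\zeta)=e^{m_{st}}\sum_{M}\ \prod_{(\g x,\g y)\in M}r_{st}(\g x,\g y)\prod_{\g x\in\xi\text{ unmatched}}\alpha_{st}(\g x)\prod_{\g y\in\zeta\text{ unmatched}}\alpha_{ts}(\g y).
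\end{align}
The sum is over all partial matchings $M$ between $\xi$ and $\zeta$, $m_{st}=\Lambda_{st}(W_s\times W_t)$, and $\alpha_{st}(\g x)=1-\int_{W_t}r_{st}(\g x,\cdot)\dd\Lambda_t$.
\end{proposition}

Cutting events into pieces changes the maxima very little. For $\eta\in(0,1/2)$ set
\begin{align}\label{par}
 \tau=\eta/d,\qquad a=\eta^2/d^3 .
\end{align}
For non-empty $O\subset V$, let $\widetilde f_O$ be the density of $\widetilde{\g Z}_O$ on $(\tau,\infty)^O$, extended by zero.

\begin{proposition}\label{compare}
With the choice \eqref{par}, we have $(1-\eta)\widetilde f_O\le f_O$ and $\int\{f_O-(1-\eta)\widetilde f_O\}\le2\eta$.
\end{proposition}

A point with a coordinate above $\tau$ lies in the window. For $\g z>\tau\g1$, formula \eqref{bell} therefore shows that the maximum of $\xi_s$ on $O_s=O\cap V_s$ has the density $f_{O_s}$ of the original model. Let $Q_s(\cdot\mid\g z)$ be the law of $\xi_s$ given that this maximum equals $\g z_{O_s}$. If $O_s=\emptyset$ we put $f_{O_s}=1$ and $Q_s(\cdot\mid\g z)=Q_s$. Proposition~\ref{markov} then yields
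\begin{align}\label{key}
 \widetilde f_O(\g z)=\prod_{s\in S}f_{O_s}(\g z_{O_s})\int\prod_{\{s,t\}\in E_{\mathcal T}}p_{st}(\xi_s,\xi_t)\prod_{s\in S}Q_s(\mathrm d\xi_s\mid\g z),\qquad\g z>\tau\g1 .
\end{align}

The sum over partitions has become an integral that factorizes on a tree. Each variable of integration is a cloud of about $d/a$ points, and one might expect $p_{st}$ to be exponentially large in this number. The next bound shows that it is only polynomially large.

\begin{proposition}\label{info}
If $\kappa(V_s,V_t)\le\kappa$ with $\kappa\ge1$, and $a\le1/(2d)$, then for all $K>0$
\[
 \P\{p_{st}(\xi_s,\xi_t)>K\}\le2da+e^2K^{-1}a^{-2\kappa(9+2\log\kappa)} .
\]
\end{proposition}

Both consequences of homogeneity enter here. The window spans only $O\{\log(1/a)\}$ scales that matter, and each contributes equally. By Proposition~\ref{gap}, the many points on a given scale carry only a bounded amount of information to the next bag. This leads to our first main result.

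\begin{theorem}\label{hidden}
Let the model be of type $(b,\Delta,\kappa)$ and let $\varepsilon\in(0,1)$. There are an integer
\[
 N\le(d/\varepsilon)^{C\Delta\kappa\log(2\kappa)}
\]
and a random element $(\g Z',\g I)$ of $(0,\infty)^d\times\{1,\dots,N\}^S$ with the following properties. The law of $\g Z'$ is within $\varepsilon$ of that of $\g Z$ in total variation. The joint density of $(\g Z',\g I)$ has the form
\[
 \prod_{\{s,t\}\in E_{\mathcal T}}\Psi_{st}(\g z_s,i_s,\g z_t,i_t),
\]
so that $(\g Z'_s,I_s)_{s\in S}$ is Markov on $\mathcal T$ in the classical sense.
\end{theorem}

\begin{remark}
The theorem does not rely on the dependence being local. Consider a complete binary tree with a common H\"usler--Reiss parameter $\Gamma<8\log2$. Nodes at distance $\ell$ have tail correlation $2\Phi(-\sqrt{\ell\Gamma}/2)$. The sum of these over all pairs of leaves on opposite sides of the root is $d^{2-\Gamma/(4\log2)+o(1)}$, which diverges. A label of $O(\log d)$ bits still accounts for all of this dependence.
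\end{remark}

\section{Likelihood inference and conditional simulation}\label{sec:lik}

\subsection{The algorithm}

We count elementary operations on real numbers and draws of uniform random variables. Each of the following \emph{local tasks} also counts as one operation: evaluating $\lambda_s$, $\lambda_{st}$ or $h_s$; integrating $\lambda_s$ or $\lambda_{st}$ in some of its arguments over a set given by bounds on the coordinates and on $h_s,h_t$; and drawing from the corresponding normalized density. These tasks involve at most $2b$ variables. We treat them as exact and do not study quadrature error. For a H\"usler--Reiss tree they reduce to evaluating the univariate normal density and distribution function and drawing truncated Pareto variables.

The sum in \eqref{match} has exponentially many terms, but it can be written through permanents of non-negative matrices.

\begin{lemma}\label{perm}
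For $\gamma\in(0,1)$ and finite configurations $\xi,\zeta$, one can generate, in time polynomial in $|\xi|+|\zeta|$ and $1/\gamma$, a random variable $\widehat p\ge0$ with
\[
 \E\widehat p\le p_{st}(\xi,\zeta),\qquad\E|\widehat p-p_{st}(\xi,\zeta)|\le\gamma\,p_{st}(\xi,\zeta).
\]
\end{lemma}

Let $O\subset V$ be the non-empty set of observed components. Given $\varepsilon\in(0,1)$, put $\eta=\varepsilon/12$, choose $\tau$ and $a$ by \eqref{par}, and let
\[
 K=e^2(d/\eta)\,a^{-2\kappa(9+2\log\kappa)},\qquad N=\lceil(dK^\Delta/\eta)^2\rceil .
\]

\begin{algorithm}[Density and conditional sample at $\g z\in(0,\infty)^O$]\label{alg}\mbox{}
\begin{enumerate}
\item If $z_j\le\tau$ for some $j\in O$, set $\widehat f(\g z)=0$ and go to step 5.
\item Independently for each $s\in S$, draw $N$ independent clouds $\xi_s^1,\dots,\xi_s^N$ from $Q_s(\cdot\mid\g z)$.
\item Independently for each edge $\{s,t\}$ and all $i,j\le N$, estimate $p_{st}(\xi_s^i,\xi_t^j)$ by Lemma~\ref{perm} with $\gamma=\eta/d$. Let $\widehat\psi_{st}(i,j)$ be the minimum of this estimate and $K$.
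\item Use the sum-product algorithm on $\mathcal T$ to compute
\[
 \widehat f(\g z)=(1-\eta)\prod_{s\in S}f_{O_s}(\g z_{O_s})\;N^{-|S|}\sum_{\g i\in\{1,\dots,N\}^S}\ \prod_{\{s,t\}\in E_{\mathcal T}}\widehat\psi_{st}(i_s,i_t).
\]
\item If $\widehat f(\g z)>0$, draw $\g i$ with probability proportional to its term in this sum, and let $\widehat{\g Z}(\g z)$ consist of the maxima of the clouds $\xi_s^{i_s}$. Otherwise let $\widehat{\g Z}(\g z)$ equal $\g z$ on $O$ and one elsewhere.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{main}
Let the model be of type $(b,\Delta,\kappa)$. For every input, the expected number of operations of Algorithm~\ref{alg} is at most $c_b\,(d/\varepsilon)^{C\Delta\kappa\log(2\kappa)}$, where $c_b$ depends only on $b$. Its output satisfies:
\begin{enumerate}
\item[(i)] $\E\widehat f(\g z)\le f_O(\g z)$ for almost every $\g z$;
\item[(ii)] $\int\E|\widehat f(\g z)-f_O(\g z)|\dd\g z\le\varepsilon$;
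\item[(iii)] $\widehat{\g Z}(\g z)$ agrees with $\g z$ on $O$, and the law of $\widehat{\g Z}(\g Z_O)$ is within $\varepsilon$ of that of $\g Z$ in total variation.
\end{enumerate}
\end{theorem}

By (ii), the relative error $|\widehat f/f_O-1|$ has mean at most $\varepsilon$ for data from the model. By (iii), the law of $\widehat{\g Z}(\g z)$ is on average within $\varepsilon$ of the conditional law of $\g Z$ given $\g Z_O=\g z$. Since $O$ is arbitrary, models with latent nodes are included.

\subsection{Block graphs and H\"usler--Reiss models}

The type of a model can be checked from local conditions. For a H\"usler--Reiss model with variogram $\Gamma$, let $\Theta_{jj}$ be the reciprocal of the conditional variance of $\log y_j$ given all other coordinates. This is the diagonal of the precision matrix of \cite{hes25}.

\begin{corollary}\label{models}
Let $\mathcal G$ have degrees at most $\Delta_0$, and suppose that one of the following holds.
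\begin{enumerate}
\item[(a)] $\mathcal G$ is a tree or a block graph, and for every clique $B$ and $j\in B$ the conditional density $y_j\lambda_B/\lambda_{B\setminus\{j\}}$ of $\log y_j$ is at most $L$.
\item[(b)] The model is H\"usler--Reiss, $\mathcal G$ has no chordless cycle of length greater than $c$, $\Gamma_{ij}\le L$ for all $\{i,j\}\in E$, and $\Theta_{jj}\le L$ for all $j$.
\end{enumerate}
Then the model is of a type that depends only on $\Delta_0$, $L$ and, in case (b), $c$. The functions $h_s$ are given by one integral over a clique in case (a), and in closed form in case (b). Consequently $N$ in Theorem~\ref{hidden} and the running time in Theorem~\ref{main} are polynomial in $d$ and $1/\varepsilon$.
\end{corollary}

Part (a) concerns the class of statistical models proposed by \cite{eh20}, with arbitrary and possibly different families on the cliques. Part (b) with $c=3$ covers all decomposable graphs of bounded degree, and larger $c$ admits non-decomposable graphs.

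\subsection{Estimation and model selection}

A likelihood must also be evaluated at parameters that did not generate the data. Property (ii) controls the error there relative to the likelihood of the true model, which is the accuracy that inference requires. Let $\{f_\theta:\theta\in\Omega\}$ be a finite family of densities of a common type, possibly on different graphs, and let $L(\theta)$ be the full likelihood of $n$ independent observations.

\begin{corollary}\label{inference}
Suppose that the data come from $f_{\theta_0}$ for some $\theta_0\in\Omega$. In expected time polynomial in $d$, $n$, $|\Omega|$ and $1/\varepsilon$ one can compute numbers $\widehat L(\theta)$ such that, with probability at least $1-\varepsilon$,
\[
 \sum_{\theta\in\Omega}|\widehat L(\theta)-L(\theta)|\le\varepsilon\max_{\theta\in\Omega}L(\theta).
\]
On this event, every maximizer $\widehat\theta$ of $\widehat L$ satisfies $L(\widehat\theta)\ge(1-\varepsilon)\max L$. Moreover, the normalized $\widehat L$ is within $\varepsilon$ in total variation of the posterior under the uniform prior.
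\end{corollary}

For a parameter of fixed dimension, $\Omega$ may be a grid of polynomially small mesh.

\subsection{Arbitrary data}

Theorem~\ref{main} gives no lower bound on $\widehat f(\g z)$ at very improbable points $\g z$. No efficient algorithm can give one for the whole class. The reduction is from a covering problem; a link between max-stable conditioning and set covering was noted by \cite{ws11}.

\begin{theorem}\label{hard}
Consider extremal tree models with degrees at most three in which every log-extremal function is a mixture of at most three normal distributions with unit variance. These models are of type $(1,3,1)$. Given the model and $\log\g z$, it is NP-hard to approximate $f(\g z)$ within a factor of $2^d$.
\end{theorem}

\section{Discussion}\label{sec:disc}

Taking maxima destroys the conditional independences of an extremal graphical model, but Theorem~\ref{hidden} shows that a few bits per node repair them. In this approximate sense a max-stable distribution inherits the graph of its exponent measure, and the number of partitions is not a fundamental obstacle to its likelihood. Theorems~\ref{hidden} and~\ref{main} are invariant under monotone transformations of the margins. They therefore also apply to inverted max-stable distributions, which are asymptotically independent.

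The result is one of principle. The degree of the polynomial is large, and we do not propose Algorithm~\ref{alg} for use as it stands. Formula \eqref{key} may be a starting point for practical particle methods. Maximizing the likelihood over a parameter whose dimension grows with $d$ is a separate problem, as is the accuracy under gross misspecification.

Three cases remain outside our polynomial bound: nodes of unbounded degree, bags that contain distant nodes, as on a long cycle, and Brown--Resnick fields in the plane. We also do not know whether the order $\log d$ for the number of hidden bits is optimal.

\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Proofs for the hidden Markov structure}

\begin{proof}[Proof of Proposition \ref{gap}]
Let $u,v\ge0$ have unit norm in $L^2(\Lambda_A)$ and $L^2(\Lambda_B)$. We must bound $\int uv\dd\Lambda_{A\cup B}$. Define
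\[
 F(\g y_A)=\int_0^\infty u(t\g y_A)^2t^{-2}\dd t,\qquad G(\g y_B)=\int_0^\infty v(t\g y_B)^2t^{-2}\dd t .
\]
Both functions are homogeneous of order one. In the coordinates $\g y=t\g w$, $w_k=1$, any marginal $\Lambda_I$ becomes $\lambda_I(\g w)t^{-2}\dd t\dd\g w$. Hence
\[
 \langle F\lambda_A\rangle=\langle F\lambda_{A\cup B}\rangle=1,\qquad\langle G\lambda_B\rangle=\langle G\lambda_{A\cup B}\rangle=1,
\]
and the Cauchy--Schwarz inequality in $t$ gives
\[
 \int uv\dd\Lambda_{A\cup B}\le\rho:=\langle\sqrt{FG}\,\lambda_{A\cup B}\rangle .
\]

Let $\delta=1/(8\kappa)$ and $J=\{F>0,\ G>0,\ |\log(F/G)|\le\delta\}$. For fixed $\g y_A$ with $0<F(\g y_A)<\infty$, formula \eqref{polar} with $h=G$ gives $\int G\lambda_B\g1_J\dd\g y_B=2\delta$. Therefore $\langle FG\lambda_A\lambda_B\g1_J\rangle=2\delta$. A second application of the Cauchy--Schwarz inequality shows
\[
 \langle\sqrt{FG}\,\lambda_{A\cup B}\g1_J\rangle\le\{2\delta\,\kappa(A,B)\}^{1/2}\le1/2 .
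\]
Outside $J$ we have $(\sqrt F-\sqrt G)^2\ge2\{\cosh(\delta/2)-1\}\sqrt{FG}\ge\delta^2\sqrt{FG}/4$. Thus
\[
 2(1-\rho)=\langle(\sqrt F-\sqrt G)^2\lambda_{A\cup B}\rangle\ge\frac{\delta^2}{4}\Big(\rho-\frac12\Big).
\]
Either $\rho\le3/4$, or $1-\rho\ge\delta^2/32=2^{-11}\kappa^{-2}$. The claim follows in both cases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{markov}]
Fix $s\in S$. A piece that vanishes on $V_s$ is supported in a single branch of $\mathcal T$ at $s$. Such pieces form one Poisson process per branch, and these processes are independent of each other and of the pieces that cover $s$. The pieces that cover $s$ form an independent marking of $\xi_s$. The mark of a point $\g y_s$ consists of the restrictions of its piece to the branches, and by \eqref{factor} these restrictions are independent given $\g y_s$. Hence, given $\xi_s$, the clouds in different branches are independent.

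Root $\mathcal T$ and list its nodes with parents before children. By what we have just shown, each cloud is independent of the earlier ones given its parent. The product formula follows once \eqref{match} is proved.

Let $\{s,t\}$ be an edge. If $\g y_s\in W_s$ or $\g y_t\in W_t$, exactly one piece of $\g y$ is non-zero on $V_s\cup V_t$. The pair $(\xi_s,\xi_t)$ is therefore generated by three independent Poisson processes: pairs in $W_s\times W_t$ with intensity $r_{st}\dd\Lambda_s\dd\Lambda_t$, single points in $W_s$ with intensity $\alpha_{st}\dd\Lambda_s$, and single points in $W_t$ with intensity $\alpha_{ts}\dd\Lambda_t$. Their total mass is $\Lambda_s(W_s)+\Lambda_t(W_t)-m_{st}$. The Janossy density of $(\xi_s,\xi_t)$ is the sum over all ways of splitting the two configurations into pairs and single points. Dividing it by the Janossy density of $Q_s\otimes Q_t$ gives \eqref{match}.
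\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Let $\g z>\tau\g1$. We compare \eqref{bell} for $\Lambda$ and for $\widetilde\Lambda$. If $y_j>z_j$, then the bag of $j$ is in its window, since $\tau>a$, and some piece of $\g y$ exceeds $z_j$. Thus
\[
 \widetilde\Lambda(\g y_O\not\le\g z)\ge\Lambda(\g y_O\not\le\g z).
\]

Fix $\emptyset\ne B\subset O$. For a connected $D\subset S$ with $B\subset V_D$, let $\partial D$ be the set of neighbours of $D$ outside $D$. Let $J_D$ be the event that $D$ is a component of $\{s:\g y_s\in W_s\}$ and that $y_j<z_j$ for all $j\in(O\cap V_D)\setminus B$. These events are disjoint, $J_D$ depends only on the bags in $D\cup\partial D$, and
\[
 w_B^{\widetilde\Lambda}(\g z)=\sum_D\int\g1_{J_D}\,\lambda(\g z_B,\g y_{V\setminus B})\dd\g y_{V\setminus B}.
\]
Condition on the bags in $D\cup\partial D$. By \eqref{factor}, the sum of the coordinates in the branch that starts at $t\in\partial D$ has conditional mean at most $h_t(\g y_t)$, which is at most $a$ on $J_D$. By Markov's inequality, some coordinate outside $V_D$ exceeds $\tau$ with conditional probability at most $da/\tau=\eta/d$. If none does, then $\g y_{O\setminus B}<\g z_{O\setminus B}$. Hence
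\[
 w_B^\Lambda(\g z)\ge(1-\eta/d)\,w_B^{\widetilde\Lambda}(\g z).
\]
A partition has at most $d$ blocks, so $f_O\ge(1-\eta/d)^d\widetilde f_O\ge(1-\eta)\widetilde f_O$.

Finally, $\widetilde\Lambda(y_j>\tau)=1/\tau$, which gives $\int\widetilde f_O\ge1-de^{-d/\eta}\ge1-\eta$. The second assertion follows from $1-(1-\eta)^2\le2\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{info}]
Let $W_s^\circ=\{a<h_s\le1/a\}$, and define $W_t^\circ$ in the same way. Denote by $Q_s^\circ$, $Q_t^\circ$, $p^\circ$, $\alpha^\circ$ and $m^\circ$ the objects of Proposition~\ref{markov} for these smaller windows. Let $\nu_s$ and $\nu_t$ be the restrictions of $\Lambda_s$ and $\Lambda_t$ to them, and let $R:L^2(\nu_t)\to L^2(\nu_s)$ be the operator with kernel $r_{st}$. It is a compression of the operator in Proposition~\ref{gap}. Its singular values $\sigma_i$ therefore satisfy $1-\sigma_i^2\ge2^{-11}\kappa^{-2}$. By \eqref{polar},
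\[
 \sum_i\sigma_i^2\le\int\frac{\lambda_{st}^2}{\lambda_s\lambda_t}\,\g1\{a<h_s\le1/a\}\le2\kappa\log(1/a).
\]

We claim that
\begin{align}\label{fredholm}
 \int(p^\circ)^2\dd(Q_s^\circ\otimes Q_t^\circ)=\prod_i(1-\sigma_i^2)^{-1}.
\end{align}
For bounded $u$ on $W_s^\circ$ put $e_u(\xi)=\exp(-\int u\dd\nu_s)\prod_{\g x\in\xi}\{1+u(\g x)\}$, and define $e_v$ on $W_t^\circ$ similarly. These functions span a dense subspace of $L^2(Q_s^\circ)$, and the inner product of $e_u$ and $e_{u'}$ is $\exp(\int uu'\dd\nu_s)$. Thus $e_u\mapsto\bigoplus_{n\ge0}u^{\otimes n}/\sqrt{n!}$ extends to a unitary map onto the symmetric Fock space over $L^2(\nu_s)$; see \citet[Chapter 18]{lp17}. The generating functionals of the three Poisson processes in the proof of Proposition~\ref{markov} give
\[
 \int e_u(\xi)e_v(\zeta)\,p^\circ(\xi,\zeta)\,Q_s^\circ(\mathrm d\xi)Q_t^\circ(\mathrm d\zeta)=\exp\Big(\int u\,Rv\dd\nu_s\Big).
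\]
The Markov operator with kernel $p^\circ$ is therefore unitarily equivalent to $\bigoplus_nR^{\otimes n}$ acting on symmetric tensors. Its singular values are the products $\prod_i\sigma_i^{n_i}$ over all finitely supported sequences of non-negative integers. The sum of their squares is the right-hand side of \eqref{fredholm}, and the squared Hilbert--Schmidt norm of the operator is the left-hand side. This proves the claim.

For $0\le x<1$ we have $-\log(1-x)\le x\{1-\log(1-x)\}$. The logarithm of \eqref{fredholm} is thus at most
\[
 \{1+\log(2^{11}\kappa^2)\}\sum_i\sigma_i^2\le2\kappa(9+2\log\kappa)\log(1/a).
\]

Let $J$ be the event that $\xi_s\subset W_s^\circ$ and $\xi_t\subset W_t^\circ$. By \eqref{mass}, $\P(J^c)\le2da$ and $m_{st}-m^\circ\le2da\le1$. Since also $\alpha\le\alpha^\circ$, formula \eqref{match} gives $p_{st}\le e\,p^\circ$ on $J$. The restriction of $Q_s\otimes Q_t$ to $J$ is at most $Q_s^\circ\otimes Q_t^\circ$. Hence
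\[
 \P(p_{st}>K,\,J)\le K^{-1}\int_Jp_{st}^2\dd(Q_s\otimes Q_t)\le e^2K^{-1}\int(p^\circ)^2\dd(Q_s^\circ\otimes Q_t^\circ),
\]
which completes the proof.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Lemma \ref{perm}]
Write $\xi=\{\g x_1,\dots,\g x_n\}$ and $\zeta=\{\g y_1,\dots,\g y_{n'}\}$. For $0\le j\le\min(n,n')$, border the matrix $\{r_{st}(\g x_i,\g y_l)\}$ by $n-j$ columns equal to $\{\alpha_{st}(\g x_i)\}_i$, by $n'-j$ rows equal to $\{\alpha_{ts}(\g y_l)\}_l$, and by zeros in the corner. The permanent of this square matrix is $(n-j)!\,(n'-j)!$ times the part of the sum in \eqref{match} that comes from matchings of size $j$. The two required properties are preserved by non-negative linear combinations. It is therefore enough to obtain them for the permanent of a non-negative $\ell\times\ell$ matrix $A$.

Solve the assignment problem for the largest product along a permutation, and return zero if this product vanishes. Otherwise the dual solution rescales the rows and columns so that all entries are at most one and the entries along some permutation equal one. Then $1\le\per A\le\ell!$. Round the entries down to a rational grid with polynomially many bits and mesh at most $\gamma/(8\ell\cdot\ell!)$. This changes the permanent by at most $\gamma/8$.

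\cite{jsv04} give a fully polynomial randomized approximation scheme for the permanent of a non-negative matrix. Apply it with relative accuracy $\gamma/8$, and reduce the failure probability to $\gamma/(8\,\ell!)$ by taking the median of $O\{\log(\ell!/\gamma)\}$ runs. Truncate the result to $[0,\ell!]$ and call it $X$. Then $\E|X-\per A|\le(\gamma/2)\per A$, so that $X/(1+\gamma/2)$ has both properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the description following \eqref{bell}, computing $f_{O_s}$ and drawing the at most $b$ points that attain the maxima take a number of local tasks that depends only on $b$. The number of remaining points of a cloud is Poisson with mean at most $d/a$. Step 3 makes at most $dN^2$ calls to Lemma~\ref{perm}, and steps 4 and 5 take $O(dN^2)$ operations. Since $N\le(d/\varepsilon)^{C\Delta\kappa\log(2\kappa)}$, the bound on the running time follows.

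Given the clouds, the estimates in step 3 are independent and $\E\widehat\psi_{st}(i,j)\le p_{st}(\xi_s^i,\xi_t^j)$. By \eqref{key} and Proposition~\ref{compare}, $\E\widehat f\le(1-\eta)\widetilde f_O\le f_O$. This is (i).

For (ii) and (iii), let $g(\g z)=\prod_sf_{O_s}(\g z_{O_s})$ for $\g z>\tau\g1$, and $g=0$ otherwise. Write $Q(\cdot\mid\g z)=\bigotimes_sQ_s(\cdot\mid\g z)$. Each $p_e$ integrates to one in either argument. For every set $E'\subset E_{\mathcal T}$ we therefore have
\begin{align}\label{forest}
 \int g(\g z)\int\prod_{e\in E'}p_e\dd Q(\cdot\mid\g z)\dd\g z\le\int\prod_{e\in E'}p_e\dd Q=1 .
\end{align}
Fix a measurable $\varphi:[0,\infty)^d\to[0,1]$. For a family of clouds, one at each $s$, let $\varphi$ also denote its value at their vector of maxima. Put
\[
 A(\g z)=g(\g z)\int\varphi\prod_ep_e\dd Q(\cdot\mid\g z),\qquad
 \widehat A(\g z)=g(\g z)N^{-|S|}\sum_{\g i}\varphi\{(\xi_s^{i_s})_s\}\prod_{\{s,t\}}\widehat\psi_{st}(i_s,i_t).
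\]
We show in three steps that
\begin{align}\label{four}
 \int\E|\widehat A(\g z)-A(\g z)|\dd\g z\le4\eta .
\end{align}

First replace each $p_e$ in $A$ by $\psi_e=\min(p_e,K)$. By Proposition~\ref{markov}, the integrated change is at most $\sum_e\P(p_e>K)$. By Proposition~\ref{info} and the choice of $a$ and $K$, each term is at most $2\eta/d$. This step costs at most $2\eta$.

Next replace the measures $Q_s(\cdot\mid\g z)$, one at a time, by the empirical measures of $\xi_s^1,\dots,\xi_s^N$. Consider the replacement at $s$, and condition on the samples at the nodes treated earlier. Let $H(\xi_s)$ be the integral of $\varphi\prod_e\psi_e$ over the other clouds, with respect to their current measures. The replacement changes $\int H\dd Q_s(\cdot\mid\g z)$ into $N^{-1}\sum_iH(\xi_s^i)$. At most $\Delta$ edges contain $s$. Hence $0\le H\le K^\Delta H_0$, where $H_0$ is the corresponding integral of $\prod_{e\not\ni s}p_e$ and does not depend on $\xi_s$. The conditional mean absolute change is at most $K^\Delta H_0/\sqrt N$. Samples at different nodes are independent, so
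\[
 \E H_0=\int\prod_{e\not\ni s}p_e\dd Q(\cdot\mid\g z).
\]
By \eqref{forest}, all replacements together cost at most $dK^\Delta/\sqrt N\le\eta$.

Finally replace $\psi_e$ by $\widehat\psi_e$, one edge at a time. Given the clouds, $\E|\widehat\psi_e-\psi_e|\le(\eta/d)p_e$, while the factors of the other edges $e'$ are independent of it with means at most $p_{e'}$. By \eqref{forest} this costs at most $\eta$, and \eqref{four} is proved.

For $\varphi=1$ we have $A=\widetilde f_O$ and $\widehat f=(1-\eta)\widehat A$. Proposition~\ref{compare} and \eqref{four} give $\int\E|\widehat f-f_O|\le6\eta$, which implies (ii).

The first part of (iii) holds by construction. For general $\varphi$, let $q(\g z)\in[0,1]$ be the conditional mean of $\varphi\{\widehat{\g Z}(\g z)\}$ given the outcome of steps 1--4. Then $\widehat fq=(1-\eta)\widehat A$, and so
\[
 \E\varphi\{\widehat{\g Z}(\g Z_O)\}=\int f_O\,\E q\ \ge\ (1-\eta)\int\E\widehat A-6\eta\ \ge\ (1-\eta)\int A-10\eta .
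\]
Now $\int A=\E\{\varphi(\widetilde{\g Z});\,\widetilde{\g Z}_O>\tau\g1\}\ge\int\varphi\widetilde f_V$. Proposition~\ref{compare} with $O=V$ shows that $(1-\eta)\int\varphi\widetilde f_V\ge\E\varphi(\g Z)-2\eta$. Hence $\E\varphi\{\widehat{\g Z}(\g Z_O)\}\ge\E\varphi(\g Z)-12\eta$ for every $\varphi$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hidden}]
Take $O=V$. Generate each cloud $\xi_s^i$ as a measurable function of $\g z_s$ and its own uniform random variable, and give each estimate in step 3 its own uniform random variable. Use the same variables for all $\g z$. By Theorem~\ref{main}(ii) and Fubini's theorem, they can be fixed so that $\int|\widehat f-f|\le\varepsilon$.

Now $\widehat\psi_{st}(i_s,i_t)$ is a deterministic function of $(\g z_s,i_s,\g z_t,i_t)$. The remaining factors in step 4, including the indicator of $\g z>\tau\g1$, split over the bags. After division by $\int\widehat f$, the terms of the sum in step 4 thus define a density of the required form. Its marginal $\widehat f/\int\widehat f$ is within $2\varepsilon$ of $f$ in $L^1$, and hence within $\varepsilon$ in total variation.
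\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{models}]
(a) Choose a root $v_0$. Every clique $B$ has a unique node $j_B$ closest to $v_0$. Take as bags $\{v_0\}$ and the sets $B\setminus\{j_B\}$, and attach the latter to the bag that contains $j_B$. This is a tree partition with $b\le\Delta_0$ and $\Delta\le1+\Delta_0^2$.

Let $V_t=B\setminus\{j\}$ with $j=j_B\in V_s$. Then $\lambda_{st}=\lambda_s\lambda_B/\lambda_j$. Setting $y_j=1$ and integrating out $V_s\setminus\{j\}$ gives
\[
 \kappa(V_s,V_t)=\int_{y_j=1}\lambda_B\,\frac{\lambda_B}{\lambda_{B\setminus\{j\}}}\dd\g y_t\le L .
\]
For $v\in B$, let $n_v$ be the number of nodes of $\mathcal G$ whose closest node in $B$ is $v$. Since $\E(y_l\mid y_v)=y_v$ for all $l$ and $v$, the Markov property yields
\[
 h_t(\g y_t)=\sum_{v\in V_t}n_vy_v+n_j\E(y_j\mid\g y_t).
\]
At the root, $h(y)=d\,y$.

(b) We use the layering partition of \cite{bcd99} and \cite{cd00}. Let layer $\ell$ consist of the nodes at distance $\ell$ from a root. For each component $D$ of the subgraph induced by the layers $\ell,\ell+1,\dots$, take its intersection with layer $\ell$ as a bag. For $\ell\ge1$, attach this bag to the bag of the component at level $\ell-1$ that contains $D$. This is a tree partition.

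Let $\ell\ge1$. Two nodes of the bag have neighbours $v$ and $v'$ in layer $\ell-1$. Suppose that these are distinct and not adjacent. Join them by a shortest path with interior in $D$, and by a shortest path with interior in the layers below $\ell-1$. The two paths form a chordless cycle, so that $v$ and $v'$ are at distance at most $c/2$. Thus every bag has diameter at most $c/2+2$ in $\mathcal G$, and the union $I=V_s\cup V_t$ of adjacent bags has diameter at most $c+5$. This bounds $b$ and $\Delta$ in terms of $\Delta_0$ and $c$.

As $\sqrt{\Gamma}$ is a metric, the entries of $\Gamma_I$ are at most $(c+5)^2L$. Fix $k\in I$, and let $\Sigma$ be the covariance matrix of $(\log y_j)_{j\in I\setminus\{k\}}$ given $y_k$. Its entries are bounded. The diagonal entries of $\Sigma^{-1}$ are at most $L$, because conditioning on fewer variables cannot decrease a Gaussian conditional variance. So $\Gamma_I$ lies in a compact set of strictly conditionally negative definite matrices that depends only on $\Delta_0$, $c$ and $L$.

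In the coordinates $\g x=\log\g y$, the density of $\Lambda_I$ is the exponential of $-\g x^\top\Theta_I\g x/2$ plus an affine function. Here $\Theta_I$ is positive semi-definite with kernel $\mathbb R\g1$. The quadratic forms $\Theta_s$ and $\Theta_t$ of the two marginals arise from $\Theta_I$ by minimizing over $\g x_t$ and $\g x_s$, respectively. The integrand of $\kappa(V_s,V_t)$ is therefore Gaussian with quadratic form
\[
 (\Theta_I-\Theta_s)+(\Theta_I-\Theta_t).
\]
Both summands are positive semi-definite. The first vanishes at $\g x$ only if $(\Theta_I\g x)_t=\g0$, and the second only if $(\Theta_I\g x)_s=\g0$. The sum is thus positive definite on $\{x_k=0\}$. It follows that $\kappa(V_s,V_t)$ is finite and continuous in $\Gamma_I$, and hence bounded on the compact set.

Finally, given $\g y_s$, each $\log y_j$ is normal with a mean that is affine in $\log\g y_s$. So $h_s$ is an explicit sum of $d$ products of powers of the coordinates of $\g y_s$.
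\end{proof}

\begin{proof}[Proof of Corollary \ref{inference}]
Run Algorithm~\ref{alg} independently for each model and each observation, with accuracy $\varepsilon'=\varepsilon^2/(n|\Omega|)$. Let $\widehat L(\theta)$ be the product of the outputs for $\theta$. Replace the $n$ factors one at a time and use Theorem~\ref{main}(i) and (ii). This shows that the integral of $\E|\widehat L(\theta)-L(\theta)|$ over the sample space is at most $n\varepsilon'$. Since $L(\theta_0)$ is the density of the sample,
\[
 \E\sum_\theta\frac{|\widehat L(\theta)-L(\theta)|}{L(\theta_0)}\le\varepsilon^2 .
\]
Markov's inequality gives the first assertion, and the other two follow from the triangle inequality.
\end{proof}

\subsection{Proof of the hardness result}

\begin{proof}[Proof of Theorem \ref{hard}]
The type follows from Example~\ref{ex:biv}. We work with $\g x=\log\g y$, for which \eqref{bell} keeps its form, and we allow arbitrary location parameters in the margins. Standardizing them shifts the log-extremal functions and the data, and changes the density by an explicit Jacobian.

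We reduce from the NP-complete problem of deciding whether a graph has a vertex cover of size at most $q$. Let the graph have vertices $1,\dots,n$, none of them isolated, and $m$ edges, and let $q\le n$. Put $d=2m$, so that $n\le d$, and let $R=48d^4$ and $H=6d^2R$.

Our tree consists of a path $1,\dots,m$ and a leaf $i'$ attached to each node $i$. Let $A_i$ consist of the two endpoints of the $i$th edge and the number $n+2$. With $\phi$ the standard normal density, take the exponent measure density
\[
 e^{-x_1}\prod_{i<m}\phi(x_{i+1}-x_i)\prod_{i\le m}\Big\{\frac13\sum_{a_i\in A_i}\phi(x_{i'}-x_i+a_iR)\Big\}.
\]
The data point equals $H+(n+1)R$ on the path and $H$ at the leaves. The exponent in \eqref{bell} is at most $de^{d/2-H}\le1$.

Suppose that there is a cover of size at most $q$. Assign each leaf to a vertex of the cover that lies on its edge. The path and the resulting groups of leaves form a partition with at most $q+1$ blocks. For the group of vertex $v$, restrict the path to $[H+vR,H+vR+1]^m$, and take $a_i=v$ in the group and $a_i=n+2$ elsewhere. For the path itself, take all $a_i=n+2$. In both cases every edge of the tree contributes at least $\phi(1)/3>e^{-3}$. Therefore
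\begin{align}\label{yes}
 \log f\ge-1-(q+1)\{H+(n+1)R+3d\}.
\end{align}

For an upper bound, fix a block $B$ and the components $(a_i)$. Substitute $g_i=x_i$ and $g_{i'}=x_{i'}+a_iR$, and let $\delta_e$ be the increments of $\g g$ along the tree. Since $g_v\ge H$ for $v\in B$, the integrand of $w_B$ is at most
\[
 e^{-H}\exp\Big(-\sum_e\delta_e^2/4\Big)\prod_e\chi(\delta_e),\qquad\chi(\delta)=(2\pi)^{-1/2}e^{|\delta|-\delta^2/4}.
\]
Both the supremum and the integral of $\chi$ are below $e^3$. Rooting the tree at a node of $B$ and integrating towards it gives $w_B\le e^{3d-H}\le1$.

Call $B$ regular if it is contained in the path, or if it consists of leaves whose edges have a common vertex. If $B$ is not regular, two coordinates of $\g g$ differ by at least $R$ throughout the domain of integration. Indeed, a leaf in $B$ with $a_i=n+2$ has $g_{i'}\ge g_1+R$. If there is no such leaf, then $B$ contains a leaf and a node of the path, or two leaves with different $a_i$. In each case $\sum_e\delta_e^2\ge R^2/d$, and thus
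\[
 w_B\le e^{-R^2/(4d)}=e^{-2dH}\le e^{-(q+2)H}.
\]

Suppose now that there is no cover of size at most $q$. A partition into regular blocks then has at least $q+2$ blocks. There are at most $e^{d^2}$ partitions, so
\begin{align}\label{no}
 \log f\le d^2-(q+2)(H-3d).
\end{align}
The bound \eqref{yes} exceeds \eqref{no} by at least $H-4d^2R-14d^2\ge d^2R>2d\log2$. An approximation within a factor of $2^d$ therefore decides the instance.
\end{proof}

\end{document}
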